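\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathbb O}
\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\cH}{\mathcal H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\diag}{\mathrm{diag}}

\title{Howe duality for $\SL_2(\R)\times F_{4,1}$ from the Hopf map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Savin's Howe duality theorem for $\SL_2(\R)\times F_{4,1}$.
We write the minimal representation as a ring of polynomials in $17$ variables, and
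deduce both directions of the duality from the spherical harmonics on $S^8$, pulled
back by the octonionic Hopf map.
\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be the real Jordan algebra of hermitian $3\times 3$ matrices over the division
octonions $\OO$. Write $G(J)$ for its Koecher--Tits group, simply connected of type
$E_7$ and real rank $3$. The linear maps of $J$ that preserve the determinant and fix
$\diag(-1,-1,1)$ form the group $G=F_{4,1}$, of real rank one. Its complex Lie algebra
is denoted by $\g$, and its maximal compact subgroup is $K=\Spin(9)$. There is a dual pair
\[
\SL_2(\R)\times G\subset G(J).
\]
Let $\Pi$ be the Harish-Chandra module of the holomorphic minimal representation of
$G(J)$. The theta lifts of an irreducible $(\fsl,\SO(2))$-module $\sigma$ and of an
irreducible $(\g,K)$-module $\pi$ are the spaces of co-invariants
\[
\Theta(\sigma)=(\Pi\otimes\sigma^\vee)_{\fsl},\qquad
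\Theta(\pi)=(\Pi\otimes\pi^\vee)_{\g}.
\]

For the compact form of $F_4$, the restriction of $\Pi$ was found by Gross and Savin
\cite{GS}. For $G$, Savin \cite[Theorem 2.4]{S1} proved that a non-zero lift has a
unique irreducible quotient, and matched distinguished types on the two sides. His
proof passes through two other dual pairs. It imports the decomposition of $\Pi$ under
$\SL_2\times\SL_2\times\Spin(9)$ from \cite{Sh}, and that under $\SO(2)\times E_6$
from \cite{PPSST}. It also uses the branching rule from $F_4$ to $\Spin(9)$
\cite{Lep} and the correspondence of infinitesimal characters \cite{Li}. Two see-saw
identities are then played against each other.

\medskip

Our purpose is to prove the theorem without any of these results. We start from the
description of $\Pi$ as the ring of polynomial functions on the rank one matrices in
$J$. Writing such a matrix as $uu^*$, with $u\in\OO^2\oplus\R$, turns $\Pi$ into a
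subring of a polynomial ring. Nine of its generators are the coordinates of the Hopf
map $\OO^2\to\R^9$. The harmonic polynomials in these nine generate the isotypic
components that we need, for $\SO(2)$ and for $K$ alike. To see this we use only the
transitive actions of $\Spin(9)$ on $S^{15}$ and of $\Spin(7)$ on $S^7$. A dimension
count then shows that if $A\otimes B$ is \emph{any} non-zero quotient of $\Pi$, each
factor is generated by a type of multiplicity one. This gives both directions of the
theorem at once. Finite length is a consequence, and need not be proved beforehand.

Several ideas are borrowed. Joint harmonics, induction on the degree in a Fock model,
and the use of a vector that is cyclic for two commuting actions go back to Howe
\cite{Ho}. The substitution $uu^*$ is the usual one for associative coefficients;
compare the folding map of \cite{HKMO}. Closest in method is Savin's later paper
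\cite{S2} on dual pairs in split groups. It also argues with leading terms in the
ring of a cone, and gets uniqueness from a generating type of multiplicity one. There
the lifts of types come from branching rules and from the scheme structure of linear
sections of the cone, and the two directions are treated in turn.

\section{Main results}

Let $(e,h,f)$ be a standard basis of $\fsl$ with $h$ in the complexified Lie algebra
of $\SO(2)$, and let $(k)$ be the character of $\SO(2)$ on which $h$ acts by $k$. Let
$\tau_m$ be the representation of $K$ on the harmonic forms of degree $m$ on $\R^9$.
It has highest weight $(m,0,0,0)$, and is called $\tau(m,0)$ in \cite{S1}. We write
$V[k]$ and $V[\tau_m]$ for the isotypic components of a module $V$.

All that we need to know about $\Pi$ is in the next proposition, proved in
Section~\ref{S:3}. Parts (1) and (2) are versions of \cite[Propositions 3.1 and
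3.2]{S1}. What matters here is that the same spaces $\cH_m$ appear in both.

\begin{prop}\label{P}
There are $\SO(2)\times K$-submodules $\cH_m\cong(2m+4)\otimes\tau_m$ of $\Pi$, for
$m\geq0$, with the following properties.
\begin{enumerate}
\item The action map $U(\fsl)\otimes_{\C[h]}\cH_m\to\Pi[\tau_m]$ is bijective.
\item $\Pi[2m+4]=\sum_{n=0}^{m}U(\g)\,e^{m-n}\cH_n$.
\item The spaces $\cH_m$ together generate $\Pi$ under $\fsl\times\g$.
\end{enumerate}
\end{prop}

The following lemma assumes neither irreducibility nor admissibility.

\begin{lemma}\label{L:key}
Let $A$ be a non-zero $(\fsl,\SO(2))$-module, $B$ a non-zero $(\g,K)$-module, and
$q:\Pi\to A\otimes B$ an equivariant surjection. Then there is $m\geq0$ such that
\begin{enumerate}
\item $A[2n+4]=0$ and $B[\tau_n]=0$ for $0\leq n<m$;
\item $(2m+4)$ has multiplicity one in $A$, and generates $A$;
\item $\tau_m$ has multiplicity one in $B$, and generates $B$.
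\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{P}(3) there is a least $m$ such that $W=q(\cH_m)$ is non-zero.
Put $A_0=A[2m+4]$ and $B_0=B[\tau_m]$. Then $W$ is a copy of $\tau_m$ in
$A_0\otimes B_0$. Since $\SO(2)$ and $K$ are compact, for every $n\geq 0$ we have
\[
q(\Pi[2n+4])=A[2n+4]\otimes B,\qquad q(\Pi[\tau_n])=A\otimes B[\tau_n].
\]
Now use parts (1) and (2) of Proposition \ref{P}. For $n<m$ both spaces vanish, which
is the first claim. For $n=m$ we get
\begin{equation}\label{E:cyclic}
A_0\otimes B=U(\g)W,\qquad A\otimes B_0=U(\fsl)W.
\end{equation}

The space $W$ lies in $A_1\otimes B$ for some finite-dimensional $A_1\subseteq A_0$.
The first identity forces $A_1=A_0$, so $r=\dim A_0$ is finite. The centralizer of
$h$ in $U(\fsl)$ is generated by $h$ and the Casimir element $\Omega$, and $\Omega$
satisfies a monic equation of degree $r$ on $A_0$. Hence the part of weight $2m+4$ of
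the second identity reads
\[
A_0\otimes B_0=W+\Omega W+\dots+\Omega^{r-1}W.
\]
Thus $r\dim B_0\leq r\dim\tau_m$, and $B_0\cong\tau_m$. By Schur's lemma,
$W=\alpha\otimes B_0$ for some $\alpha\in A_0$. Substituting this in
\eqref{E:cyclic} gives $A_0=\C\alpha$, $B=U(\g)B_0$ and $A=U(\fsl)\alpha$.
\end{proof}

We can now prove Savin's theorem. The non-vanishing hypothesis in part (2) appears in
the introduction of \cite{S1} and is implicit in Theorem 2.4 there.
Remark~\ref{R} says exactly when it holds, and shows that it cannot be dropped.

\begin{thm}\label{T}
Let $\sigma$ be an irreducible $(\fsl,\SO(2))$-module and $\pi$ an irreducible
$(\g,K)$-module.
\begin{enumerate}
\item Suppose that $m\geq0$ is least such that $(2m+4)$ occurs in $\sigma$. Then
$\Theta(\sigma)$ is non-zero and has a unique irreducible quotient $\theta(\sigma)$.
In this quotient $\tau_m$ occurs once, and $\tau_n$ does not occur for $n<m$.
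\item Suppose that $m\geq0$ is least such that $\tau_m$ occurs in $\pi$. Then
$\Theta(\pi)$, if non-zero, has a unique irreducible quotient $\theta(\pi)$. In this
quotient $(2m+4)$ occurs once, and $(2n+4)$ does not occur for $0\leq n<m$.
\item In either case, if no such $m$ exists then the lift is zero. Both lifts always
have finite length.
\end{enumerate}
\end{thm}

\begin{proof}
We have the usual equivariant surjections
\[
\Pi\to\sigma\otimes\Theta(\sigma),\qquad \Pi\to\Theta(\pi)\otimes\pi.
\]
Indeed, $x\in\Pi$ defines a $K$-finite map $\lambda\mapsto[x\otimes\lambda]$ from
$\pi^\vee$ to $\Theta(\pi)$, that is, an element of $\Theta(\pi)\otimes\pi$. By
Schur's lemma the image of $\Pi$ has the form $V\otimes\pi$, and $V$ contains every
class $[x\otimes\lambda]$. The same argument applies to $\sigma$.

Suppose that one of the lifts is non-zero, and apply Lemma \ref{L:key} to the
corresponding surjection. On the irreducible factor, the lemma shows that the integer
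$m$ of the theorem exists and equals the integer of the lemma. On the other factor,
it shows that the lift is generated by the asserted type, contains it once, and
contains none of the smaller ones. A submodule of the lift is therefore proper if and
only if it misses this type. So the sum of all proper submodules is proper. The
quotient by this sum is the unique irreducible quotient, and it has the asserted types.

In case (1), Proposition \ref{P}(1) and Frobenius reciprocity give a non-zero
$\fsl$-map $\Pi[\tau_m]\to\sigma$. Since $\Pi[\tau_m]$ is a direct summand of the
$\fsl$-module $\Pi$, it follows that $\Theta(\sigma)\neq0$.

Finally, the center of the enveloping algebra acts by scalars on a type of
multiplicity one, and hence on the module that it generates. By a theorem of
Harish-Chandra, a finitely generated module with an infinitesimal character has
finite length \cite[Chapters 3 and 4]{W}.
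\end{proof}

\section{Computing isotypic components}\label{S:3}

We first recall the standard description of $\Pi$; see \cite[\S1.2 and Theorems B,
E]{HKMO}. The complex Lie algebra of $G(J)$ has the Cartan decomposition
$\bar\fu\oplus\mathfrak l\oplus\fu$, where $\mathfrak l$ comes from the maximal
compact subgroup and $\fu$, $\bar\fu$ are abelian. As a module for the compact group
$\mathrm{Aut}(J)$, we identify $\fu$ with $J\otimes\C$. The diagonal idempotents
$c_1,c_2,c_3$ of $J$ give three commuting $\fsl$-triples $(e_i,h_i,f_i)$. Here
$e_i=c_i\in\fu$, $f_i\in\bar\fu$, and $h_i\in\mathfrak l$ acts on $\fu$ by
$b\mapsto c_ib+bc_i$.

In the Fock model, $\Pi$ is the ring of complex polynomial functions on the cone $X$
of positive rank one matrices in $J$ (equivalently, on its complexification). An
element $b\in\fu$ acts as multiplication by the linear function
$\mathrm{tr}(b\circ x)$, the algebra $\mathfrak l$ preserves the degree, and
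$\bar\fu$ lowers it. The constant function $1$ is fixed by $\mathrm{Aut}(J)$, and
each $h_i$ acts on it by $4$.

The $\fsl$ attached to a matrix $\diag(\epsilon_1,\epsilon_2,\epsilon_3)$, with
$\epsilon_i=\pm1$, lies diagonally in the sum of the three copies of $\fsl$, twisted
in the $i$-th copy by conjugation by $\diag(\epsilon_i,1)$. For $\epsilon_i=-1$, and
with the usual normalization, the twist exchanges $e_i$ and $f_i$ and negates $h_i$.
So the $\fsl$ of our dual pair has the basis
\[
e=e_1+e_2+f_3,\qquad h=h_1+h_2-h_3,\qquad f=f_1+f_2+e_3.
\]
The sign of $h$ is chosen as in \cite{S1}: the function $1$ has weight $4$.

\smallskip

Next we choose coordinates. The matrices $x\in X$ with $x_{33}>0$ are dense in $X$.
They are exactly the matrices
\[
x=\begin{pmatrix}w\\ s\end{pmatrix}\begin{pmatrix}w^*& s\end{pmatrix}
=\begin{pmatrix}ww^*& sw\\ sw^*& s^2\end{pmatrix},\qquad
w=\begin{pmatrix}w_1\\ w_2\end{pmatrix}\in\OO^2,\quad s>0.
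\]
Thus $\Pi$ is the subring of the polynomial ring $\C[s,w]$, in $17$ variables,
generated by the $1+16+1+9$ real coordinates of
\[
a=s^2,\qquad y=sw,\qquad t=|w|^2,\qquad
v=v(w)=\bigl(|w_1|^2-|w_2|^2,\ 2w_1\bar w_2\bigr).
\]
From now on, degree means total degree in $s$ and $w$. The surjection
$v:\OO^2\to\R\oplus\OO=\R^9$ is the Hopf map. The following relations are evident:
\begin{equation}\label{E:rel}
|v|^2=t^2,\qquad at=|y|^2,\qquad av=v(y).
\end{equation}
Under the adjoint action of $h$ on $\fu$, the generators $a,y,t,v$ have weights
$-2,0,2,2$. The weight of a monomial in $\Pi$ is $4$ plus the sum of the weights of
its factors.

The group $K$ is the stabilizer of $c_3$ in $\mathrm{Aut}(J)$. We use the following
classical facts \cite[Chapter 14]{Ha}. In our coordinates $K$ fixes $s$, and acts on
$w$ by the spin representation and on $v$ by the vector representation. It is
transitive on the unit sphere $S^{15}\subset\OO^2$. The stabilizer $M\cong\Spin(7)$
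of $w=(1,0)$ acts on $\R\oplus\OO$ as the sum of the trivial and the spin
representation, and is transitive on the unit sphere $S^7\subset\OO$.

\begin{lemma}\label{L:top}
Up to operators that lower the degree, $e$ and $f$ act on $\Pi$ as multiplication by
$t$ and $a$, and for each coordinate $y_k$ of $y$ some $P_k\in\g$ acts as
multiplication by $y_k$.
\end{lemma}

\begin{proof}
For $e$ and $f$ this is read off from the formulas above. The Cartan involution
preserves $\fsl$, hence its centralizer $\g$. So $\g=\mathfrak k\oplus\mathfrak p$
with $\mathfrak p\subset\fu\oplus\bar\fu$. The projection of $\mathfrak p$ to $\fu$
is non-zero, because $\bar\fu$ is abelian and $\mathfrak p$ is not. It is $K$-stable
and commutes with $h$. The centralizer of $h$ in $\fu$ is the span of the $y_k$,
which is irreducible under $K$. Hence the projection is this whole span.
\end{proof}

Now define
\[
\cH_m=\{\,p(v)\ :\ p\text{ is a harmonic form of degree $m$ on }\R^9\,\}\subset\Pi.
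\]
This is a copy of $(2m+4)\otimes\tau_m$. The next lemma is a small part of the known
harmonic analysis on $S^{15}$ \cite{Jo}. We prove it directly.

\begin{lemma}\label{L:Hopf}
The $\tau_m$-isotypic component of $\C[w]$ is $\bigoplus_{j\geq0}t^j\cH_m$.
\end{lemma}

\begin{proof}
Since $M$ is transitive on $S^7$, an $M$-invariant polynomial on $\R\oplus\OO$ is
$\SO(8)$-invariant. So the $M$-fixed vectors in $\tau_m$ are the multiples of the
zonal harmonic. By Frobenius reciprocity, $\tau_m$ occurs only once in the functions
on $S^{15}=K/M$. Therefore a copy of $\tau_m$ consisting of forms of degree $d$ in
$w$ agrees with $\cH_m$ on the sphere, and so equals $|w|^{d-2m}\cH_m$.

It remains to see that $d-2m$ is even and non-negative. Take the harmonic form
$p(r,z)=(r+\sqrt{-1}\,\mathrm{Re}\,z)^m$ on $\R\oplus\OO$, and restrict the
polynomial $|w|^{d-2m}p(v)$ to real $w_1,w_2$. There
$p(v)=(w_1+\sqrt{-1}\,w_2)^{2m}$, so the square of the restriction is
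\[
(w_1-\sqrt{-1}\,w_2)^{d-2m}\,(w_1+\sqrt{-1}\,w_2)^{d+2m}.
\]
The claim follows from unique factorization in $\C[w_1,w_2]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
We begin with the commutative versions of the three statements. The ring $\Pi$ lies
in the part of $\C[s,w]$ of even degree. By Lemma \ref{L:Hopf}, only even powers of
$s$ can then occur in $\Pi[\tau_m]$, so
\begin{equation}\label{E:1}
\Pi[\tau_m]=\bigoplus_{i,j\geq0}a^it^j\cH_m.
\end{equation}
Every polynomial on $\R^9$ is a sum of harmonic forms multiplied by powers of
$|v|^2=t^2$. Hence the forms of degree $m$ in $t$ and $v$ make up the space
$\sum_{n\leq m}t^{m-n}\cH_n$. A monomial of weight $2m+4$ with $i$ factors $a$ has
$m+i$ factors taken from $t$ and $v$. By \eqref{E:rel}, each $a$ combines with one of
these to give a quadratic form in $y$. Thus
\begin{equation}\label{E:2}
\Pi[2m+4]=\sum_{n=0}^m\C[y]\,t^{m-n}\cH_n,\qquad
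\Pi=\sum_{n\geq0}\C[a,t,y]\,\cH_n.
\end{equation}

By Lemma \ref{L:top}, for $\varphi\in\cH_n$ we have
\[
P_{k_1}\cdots P_{k_l}f^ie^j\varphi
=y_{k_1}\cdots y_{k_l}\,a^it^j\varphi+\text{terms of lower degree}.
\]
Let $\varphi$ run through a basis of $\cH_m$. The map in (1) takes the
Poincar\'e--Birkhoff--Witt basis $f^ie^j\otimes\varphi$ to elements of $\Pi[\tau_m]$
whose leading terms form a basis of this graded space, by \eqref{E:1}. So it is
bijective. The right side of (2) is contained in the graded space $\Pi[2m+4]$, and
its leading terms span that space, by \eqref{E:2}. Equality follows by induction on
the degree. The same induction, with the second identity in \eqref{E:2}, gives (3).
\end{proof}

This completes the proof of Theorem \ref{T}. We end with the hypothesis in its second part.

\begin{remark}\label{R}
Let $\pi$ and $m$ be as in Theorem \ref{T}(2), and let $\delta(k)$ be the irreducible
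$\fsl$-module of lowest weight $k$. Then \emph{$\Theta(\pi)\neq0$ if and only if
$m=0$ or $\pi\cong\theta(\delta(2m+4))$.}

Indeed, the $y_k$ are algebraically independent, so comparison of leading terms
identifies the direct summand $\Pi[4]=\C[y]$ with
$U(\g)\otimes_{U(\mathfrak k)}\C$. This module maps onto every $\pi$ with $m=0$. If
$m>0$ and $\Theta(\pi)\neq0$, then $\theta(\pi)$ contains $(2m+4)$ but not $(2m+2)$,
so it is $\delta(2m+4)$. Hence $\delta(2m+4)\otimes\pi$ is a quotient of $\Pi$, and
$\pi\cong\theta(\delta(2m+4))$. Conversely, this module is a quotient of $\Pi$, so
its lift is non-zero.

In particular, only one $\pi$ with $m=1$ has a non-zero lift, although there are
infinitely many such $\pi$. To see the latter, note that $M$ is the compact factor of
a minimal parabolic subgroup of $G$. The principal series induced from its spin
representation contain $\tau_1$ but not $\tau_0$, and they have infinitely many
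infinitesimal characters.
\end{remark}

\end{document}
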